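# Pairs of Heavy Exotic Quarks at the LHC to First Order in Γ/M

Claude

*Autonomous unpublished manuscript*

**Abstract.** We obtain the complete correction of relative order Γ/M to the pair production of vector-like quarks much heavier than the weak scale. The inclusive electroweak and strong annihilation cross sections are given in closed form, above and below the pair threshold. For gluon fusion we give in closed form the term that must be added to a tree-level simulation. In strong annihilation, such simulations overestimate the rate by at least 0.75 Γ/M times its Born value, for any parton densities.

## I. Introduction

Quarks beyond the three known generations occur in composite, grand unified and string-inspired models. Cieza Montalvo and de Queiroz Filho [1] computed their lowest-order pair production at the LHC in the vector singlet model (VSM), the vector doublet model (VDM) and a mirror-fermion model. Searches have since pushed the vector-like masses to about 1.5 TeV [2]. They use a QCD rate, known at next-to-next-to-leading order [3], that depends only on the mass. Electroweak Born diagrams were added with their QCD corrections in Ref. [4], where weak and Higgs loops on the QCD process are dropped. Finite-width effects have been studied at tree level [5].

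At large mass, the dropped loops are of the same order as the finite-width effects, so none of these predictions is complete at order Γ/M. In this work we supply that order.

Two lines of top-quark work are closest to ours. The expansion of resonances in distributions is due to Tkachov and Nekrasov [6], and the three-body cuts were computed near threshold for $e^+e^-$ collisions in Refs. [7]. Weak loops for stable top quarks are known for general masses [8,9]. Our loop diagrams are limits of their charged-Goldstone diagrams, but those calculations omit the three-body cuts. To our knowledge, the complete correction for exotic quarks, the inclusive formulas (5)–(9) and the bound (25) are new, as is the compact form (15) of the gluon-fusion loop.

We consider mixing with the third generation, with angle $\theta=\lambda v/(\sqrt2M)$ and $v=246$ GeV. For $v/M\to0$ at fixed $\lambda$, the decays into $W$, $Z$ and $H$ become decays into massless scalars $\phi$, according to

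$$
{\cal L}=\bar Q(i\not D-M)Q+\bar f_Li\not Df_L+|D\phi|^2-(\lambda\bar f_L\phi^\dagger Q_R+{\rm h.c.}),\tag{1}
$$

$$
a\equiv\frac{\Gamma}{\pi M}=\sum_{\rm channels}\frac{|\lambda|^2}{32\pi^2},\tag{2}
$$

where $f$ is the ordinary quark and the charges obey $e_Q=e_f+e_\phi$. In the VDM the chiralities are interchanged. The couplings are listed in Table I. The initial partons are gluons and quarks of the first two generations.

TABLE I. Widths and charges. The isospin products are summed over the multiplet.

| Model | $f$ | $\Gamma/M$ | Hypercharge $(e_Q,e_\phi)$ | Isospin $(e_Q^2,e_Qe_\phi,e_\phi^2)$ |
|---|---|---|---|---|
| VSM, $T$ | $(t,b)_L$ | $\theta^2M^2/8\pi v^2$ | $(2/3,\,1/2)$ | $(0,\,0,\,1/4)$ |
| VDM, $(T,B)$ | $t_R$ | $\theta^2M^2/16\pi v^2$ | $(1/6,\,-1/2)$ | $(1/2,\,1/2,\,1/2)$ |

## II. Production Cross Sections and Results

We set $M=1$ and write $s=\hat s/M^2$, $\beta=\sqrt{1-4/s}$ and $\xi=(1-\beta)/(1+\beta)$. The cross section, inclusive over decays, is the sum of the cuts of the forward amplitude that cross at least one $Q$ line.

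The inverse propagator is $\not p-1+aB(p^2)\not pP_R$, where $B$ is the massless bubble. A gauge-invariant counterterm for $\bar Q_Ri\not DQ_R$ removes ${\rm Re}\,B(1)$ and leaves $B=-\ln(-p^2-i0)$, so that $M$ is the pole mass. Put $X=p^2-1$ and $\Sigma=ap^2B$, and let Pf denote the Hadamard finite part. Since $(X+i0)^{-2}={\rm Pf}X^{-2}+i\pi\delta'(X)$, we have to first order

$$
-{\rm Im}\frac1{X+\Sigma}=\pi(1+a)\delta(X)+{\rm Pf}\frac{{\rm Im}\Sigma}{X^2},\qquad
\frac{{\rm Im}\Sigma}{X^2+\Gamma^2}=\pi\delta(X)+{\rm Pf}\frac{{\rm Im}\Sigma}{X^2}.\tag{3}
$$

The first expression is the true cut propagator. The second is the one used at tree level with a fixed width. In both treatments, interference with a nonresonant diagram gives a principal value. Hence

$$
\hat\sigma=\hat\sigma_0+a\hat\sigma_R+a\hat\sigma_V=\hat\sigma_{\rm tree}+a\hat\sigma_V .\tag{4}
$$

Here $a\hat\sigma_R$ is the finite part of the rate for $Q\bar f\phi^\dagger$ and its conjugate. The term $a\hat\sigma_V$ is the one-loop correction to $Q\bar Q$, including a residue $1+a$ for each quark. The term $\hat\sigma_{\rm tree}$ is the full tree-level signal of Ref. [5], with the width fixed by Eq. (2).

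The spin sums below contain at most three independent momenta, so $\gamma_5$ drops out and $P_R\to1/2$. The traces are real, so only the real parts of loop integrals are kept.

**Electroweak case.** In our limit, $\gamma$, $Z$ and $W$ exchange is equivalent to hypercharge and isospin exchange. These two do not interfere in the sum over a multiplet. For each of them, and for all $s>1$, we obtain

$$
\hat\sigma=\sigma_{\rm pt}\Big\{e_Q^2R_0+a\big[e_Q^2(F_V+F_R)+e_Qe_\phi F_1+e_\phi^2F_2\big]\Big\},\tag{5}
$$

with $R_0=\beta(1+2/s)$ and

$$
F_V=\frac\beta s\big[s+4-(s+2)\ln s-2(s+1)C_0\big],\tag{6}
$$

$$
F_R=\frac{(s^2+10)\ln s-(s-1)(7s+25)-s(s^2-2s-20)J+8(s+1)H}{2s^2},\tag{7}
$$

$$
F_1=2\beta(1+C_0)+\frac2{s^2}\big[2(s+1)\Lambda-2sH-(s^2+2s+3)\ln s+(s-1)(s+5)\big],\tag{8}
$$

$$
F_2=\frac1{s^2}\big[(2s^2+10s+7)\ln s-\tfrac12(s-1)(9s+29)-4(s+1)\Lambda\big].\tag{9}
$$

The prefactor $\sigma_{\rm pt}$ is $2\pi\alpha_Y^2(Y_{q_L}^2+Y_{q_R}^2)/3\hat s$ for hypercharge, $\pi\alpha_2^2/6\hat s$ for $W^3$ and $\pi\alpha_2^2/3\hat s$ for $W^\pm$. We have also defined

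$$
\Phi(z)=4{\rm Li}_2(-z)+\ln^2z+\frac{\pi^2}3,\quad C_0=\frac{\Phi(\xi)}{s\beta},\quad
\Lambda=\tfrac12\Phi(s)+2\ln s\ln(1+s)-\ln^2s .
$$

For $s>4$,

$$
J=\frac{3\ln\xi}{s\beta},\qquad H=\tfrac14\ln^2s+\tfrac34\ln^2\xi-\frac{\pi^2}3 .
$$

For $s=4\cos^2\psi<4$, the terms proportional to $\beta$ are absent and

$$
J=\frac{2(\pi-3\psi)}{s\tan\psi},\qquad H=\tfrac14\ln^2s-\tfrac13(\pi-3\psi)^2 .
$$

To derive these formulas, let $p'$ and $-p$ be the momenta of $Q$ and $\bar Q$. Put $P=(p+p')/2$, $k=p'-p$, $D_0=l^2$, $D_1=(l+p')^2$ and $D_3=(l+p)^2$. With the measure $d^dl/i\pi^{d/2}$,

$$
\int\frac{\{1,\ l^\mu,\ l^\mu l^\nu\}}{D_0D_1D_3}=\{C_0,\ \ 2C_1P^\mu,\ \ C_{00}g^{\mu\nu}+4C_2P^\mu P^\nu+C_kk^\mu k^\nu\}.
$$

Feynman parameters give $C_0=\int_0^1du\,\ln w/(w-1)$ with $w=su(1-u)$, whose value is stated above. Contracting with $P$, $k$ and $g$ gives

$$
C_1=\frac{C_0-\ln s}{s-4},\qquad C_2=\frac{1+\ln s+6C_1}{4(s-4)},\qquad4C_{00}=B(s)+2C_1+1.\tag{10}
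$$

Between spinors, the vertex including the residues is

$$
e_Q(1+a)\gamma^\mu+a\int\frac{-e_f(1+\not l)\gamma^\mu(1+\not l)+2e_\phi\not l\,(l+P)^\mu}{D_0D_1D_3}\equiv G_M\gamma^\mu-G_PP^\mu .
$$

With $G_E=G_M+(s-4)G_P/4$, Eq. (10) yields

$$
\begin{aligned}
G_M&=e_Q+ae_Q\big(\tfrac12-\tfrac12\ln s-C_0-C_1\big)+ae_\phi(1+C_0+2C_1),\\
G_E&=e_Q+ae_Qg_E-ae_\phi sC_1,\qquad g_E=1-\ln s+2C_1 .
\end{aligned}\tag{11}
$$

The two-body rate $\sigma_{\rm pt}\beta(G_M^2+2G_E^2/s)$ gives $F_V$ and the first term of $F_1$.

For the three-body cut, let $n_1$ and $n_2$ be the momenta of the antiquark and the scalar. Put $X=(n_1+n_2)^2-1$, $y=(p'+n_2)^2$ and $z=(p'+n_1)^2$, so that $X+y+z=s$. The current is $\lambda\bar u\sum_ic_iN_i^\mu v$, where

$$
c_i=\Big(\frac{e_Q}X,\frac{e_f}y,\frac{e_\phi}z\Big),\qquad N_i^\mu=\big(\gamma^\mu(1-\not n_1-\not n_2),\ (\not p'+\not n_2)\gamma^\mu,\ (k-2n_2)^\mu\big).
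$$

It is conserved because $e_Q=e_f+e_\phi$. The traces $t_{ij}=-\frac14{\rm Tr}[(\not p'+1)N_i^\mu\not n_1\bar N_{j\mu}]$ are

$$
\begin{aligned}
t_{11}&=s+2+2X+Xy,& t_{13}&=X+1+\tfrac12X(z-1),\\
t_{12}&=s+1+X+Xy,& t_{23}&=X+1-\tfrac12y(z-1),\\
t_{22}&=s+Xy,& t_{33}&=\tfrac12(s-2z)(z-1).
\end{aligned}\tag{12}
$$

The phase space is $dy\,dz/128\pi^3s$ over the region $y,z>0$, $yz\ge s$, $y+z\le s+1$. Write $[g]={\rm Pf}\int g\,dy\,dz$. Including the conjugate state, the rate is $\sigma_{\rm pt}(2a/s^2)[\sum c_ic_jt_{ij}]$.

At fixed $y\in(1,s)$, $X$ runs from $-1$ to $-\Delta/y$, where $\Delta=y^2-sy+s$. The function $J$ is the principal value of $\int_1^sdy/\Delta$. Integrating over $X$ and then by parts in $y$, we find

$$
\begin{aligned}
&[1]=[s/y^2]=\tfrac12(s^2-1)-s\ln s,\qquad[1/y]=(s+1)\ln s-2(s-1),\\
&[(X+1)/y]=\tfrac12(s^2+4s+1)\ln s-\tfrac32(s^2-1),\\
&[1/X^2]=\tfrac12\ln s+\tfrac12sJ-s+1,\\
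&[(2+y)/X]=-\tfrac14\{s(s+2)\ln s+3(s-1)(s+3)+s(s^2-16)J\},\\
&[1/Xy]=H,\qquad[1/yz]=\Lambda .
\end{aligned}\tag{13}
$$

The last two follow by differentiation. Both integrals vanish at $s=1$, and their derivatives are $\ln s/2s-J/2$ and $2\ln s/(s+1)-\ln s/s$. Equations (12) and (13), with the symmetry $y\leftrightarrow z$ of the region, give the remaining terms of Eqs. (7)–(9).

There is an independent test. For $s\to\infty$,

$$
(F_V+F_R,\ F_1,\ F_2)\to(\ln s-\tfrac52,\ \ 4-2\ln s,\ \ 2\ln s-\tfrac92).
$$

The $f\bar f$ and $\phi\phi^\dagger$ cuts, which are not part of the signal, tend to $e_f^2(\frac12-\ln s)-e_f(e_Q+e_\phi)+e_\phi^2(\frac32-\ln s)$. The sum of all cuts is then $-\frac32a(e_Q^2+e_f^2)$. This is the known two-loop Yukawa term of the gauge beta function [10].

**Strong case.** For $q\bar q$ annihilation, Eq. (5) applies with $e_Q=1$ and $e_\phi=0$:

$$
\hat\sigma_{q\bar q}=\frac{8\pi\alpha_s^2}{27\hat s}\Big[R_0+\frac\Gamma{\pi M}(F_V+F_R)\Big].\tag{14}
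$$

For gluon fusion at scattering angle $\vartheta$, define

$$
\tau=\tfrac s2(1-\beta\cos\vartheta),\quad t=1-\tau,\quad x=\frac\tau s,\quad c=2x-1,
$$

$$
h=p_T^2=\tau(1-x)-1,\qquad\rho=-\frac{\ln(\tau-1)}\tau .
$$

We obtain

$$
\frac{d(\hat\sigma_0+a\hat\sigma_V)}{d\cos\vartheta}=\frac{\pi\alpha_s^2\beta}{192\hat s}\Big(9-\frac1{1-x}\Big)\frac{N+2aV}{\tau^2}+(\cos\vartheta\to-\cos\vartheta),\tag{15}
$$

where $N=2s-4+2h(s-2h)$ and

$$
\begin{aligned}
V={}&(2s-4)(\tau-1)\rho+2(\tau-2)\\
&+h\big\{2(s-2h)+\rho\,[s(\tau-4)-3\tau^2+4\tau-4]+\tau U\big\},\\
U={}&1+\ln s+2(s+1+t^2)E+(2\tau-4x)C_0\\
&+(2s+10-8x)C_1+8(2-\tau)C_2,
\end{aligned}\tag{16}
$$

$$
2shE=\Phi(\tau-1)+2\ln(\tau-1)\ln\frac{\tau^2}{s(\tau-1)}+scC_0 .\tag{17}
$$

For the derivation, take polarizations transverse to both gluon momenta $k_1,k_2$. Put $K=(k_1-k_2)/2$ and $r=P-K$, so that $r^2=t$. Define

$$
O_1=\not\epsilon_1\not\epsilon_2,\quad O_w=\not\epsilon_1\not w\not\epsilon_2,\quad O_m=(\epsilon_1\!\cdot p)\not k_1\not\epsilon_2-(\epsilon_2\!\cdot p)\not\epsilon_1\not k_2 .
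$$

The amplitude is $T^aT^bA+T^bT^aA'$. At lowest order,

$$
A=\frac{O_r+O_1}\tau-\frac2s(\epsilon_1\!\cdot\epsilon_2)\not K,\qquad A'=\frac{x}{1-x}A .
$$

The colour sum $6(|A|^2+|A'|^2)-\frac23|A+A'|^2$ then gives the weight in Eq. (15), and only the interference of $A$ with its correction $\delta A$ is needed.

We split the polarization tensor into its antisymmetric, trace and symmetric traceless parts. The first produces a spin singlet. In the pair rest frame, an antisymmetrized product of three slashed vectors projects onto it as their triple product. A product of two projects in the same way, with $P$ as the third vector.

The other two parts produce a spin triplet. For them we use $\bar uv=\bar u\not Pv$ and

$$
\tfrac14\sum_{\rm spins}(\bar u\not b\,v)(\bar u\not b'v)^*=\tfrac s2\,\mathbf b\cdot\mathbf b'-2(\mathbf P\cdot\mathbf b)(\mathbf P\cdot\mathbf b').
$$

These rules give Table II. The projections of $\tau A$ are $s$, $s-4$ and $2h(s-2h)$, and they add up to $N$.

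TABLE II. The projections $\frac\tau4\sum(\bar uOv)(\bar uAv)^*$.

| $O$ | Antisymmetric | Trace | Traceless |
|---|---|---|---|
| $O_1$ | $-sc$ | $s-4$ | $0$ |
| $O_r$ | $2\tau$ | $-2\tau c$ | $2h(s-2h)$ |
| $O_K$ | $-s$ | $sc$ | $0$ |
| $O_m$ | $sh$ | $sh$ | $2sh$ |
| $(\epsilon_1\cdot\epsilon_2)\not K$ | $0$ | $-sc$ | $0$ |

Three classes of diagrams contribute to $\delta A$. The first is the $s$-channel vertex with its residues. By Eq. (11), it adds $2acg_E$ to the trace part only.

The second class consists of the corrections on the $t$-channel line. The vertex with one off-shell quark reduces to the integrals $\int_0^1du\,\{1,u\}/(1-u\tau)=\{\rho,(\rho-1)/\tau\}$. It equals

$$
-\frac a2\,\bar u\Big\{\rho\not\epsilon_1\not r(\not r+1)+\rho\not k_1\not\epsilon_1+\frac{\rho-1}\tau\not k_1\not\epsilon_1(\not r-1)\Big\}.
$$

Adding the other vertex, the self-energy $\frac a2\tau\rho\not r$ and the residues gives

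$$
\frac{\delta A_t}a=-\frac\rho{2\tau}\big[(2-\tau)O_r+(2-4\tau)O_1-4O_K+2O_m\big]-\frac{\rho-1}\tau O_K+\frac{O_r+O_1}\tau .\tag{18}
$$

The third class is the box, $a\langle(1+\not l)O_L(1+\not l)\rangle$. Here $L=l+r$, $D_2=L^2$ and $\langle g\rangle=\int g/(D_0D_1D_2D_3)$. Its numerator has rank three, so the extra-dimensional components of $l$ drop out as $d\to4$. Put

$$
S=\tfrac12(D_1+D_3),\quad Z=S-D_2,\quad G=(D_1-D_2)(D_3-D_2),\quad\omega=s-2+2D_0-2S .
$$

Then $L_T^2=-D_2-G/s$ and $\chi\equiv\mathbf L_T\cdot\mathbf p_T=\frac12(D_0-D_2-t)-xZ$. With $W=2\chi^2-h(\chi+L_T^2)$, the three projections of the numerator are

$$
\begin{aligned}
&2D_1D_3-2SD_2,\\
&-2c(1-D_0)Z-2\omega(\tau Z-G)/s,\\
&(2s-4h)(1-D_0)\chi-2sL_T^2(\chi-h)+2\omega W .
\end{aligned}\tag{19}
$$

We cancel denominators and use the symmetry $D_1\leftrightarrow D_3$. The box is ultraviolet finite, so the subtracted bubbles may be used. With $C_t=\langle D_3\rangle$,

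$$
\begin{aligned}
&\langle Z\rangle=C_t-C_0,\qquad\langle G\rangle=\tau\rho-\tau C_0-scC_1,\qquad\langle SG\rangle=\tfrac12\tau^2\rho,\\
&\langle SZ\rangle=\tau\rho-\frac{t(C_t-2\rho)}{2x},\qquad\langle D_0Z\rangle=\frac2s\langle D_0G\rangle=\ln s,\\
&\langle\chi\rangle\equiv hE,\qquad\langle D_0\chi\rangle=\langle D_0W\rangle=0,\qquad\langle SW\rangle=-\tfrac12h^2\rho,\\
&\langle W\rangle=h\,[x(\tau E-\rho+C_0)+cC_1],\\
&-\frac{2s}h\langle L_T^2(\chi-h)\rangle=1+\ln s-\tau\rho+(4s+2+4t)C_1+8(2-\tau)C_2 .
\end{aligned}\tag{20}
$$

The divergent integral $C_t$ cancels, and the three expressions (19) integrate to

$$
2\tau\rho,\qquad2(2-\tau)(1-x)\rho+2c(1-g_E),\qquad h\big\{U-[\tau+2-2x(2-\tau)]\rho\big\}.\tag{21}
$$

Adding the three classes and multiplying by $\tau/a$, we find $s(\tau-1)\rho$ for the antisymmetric part and $(s-4)(\tau-1)\rho+2(\tau-2)$ for the trace. The traceless part is the term proportional to $h$ in Eq. (16). Their sum is $V$.

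It remains to evaluate $2hE=-t\langle1\rangle+\langle D_0\rangle-2xC_t+cC_0$. For $s,t>0$ and $d=4-2\varepsilon$, up to a common factor that tends to one, the scalar integrals are [11]

$$
\begin{aligned}
st\langle1\rangle&=\frac{2(s^{-\varepsilon}+t^{-\varepsilon}-2)+s^{\varepsilon}}{\varepsilon^2}-4{\rm Li}_2(1-1/t)-\ln^2(s/t),\\
s\langle D_0\rangle&=\frac{s^{-\varepsilon}}{\varepsilon^2},\qquad\tau C_t=\frac{1-t^{-\varepsilon}}{\varepsilon^2}.
\end{aligned}\tag{22}
$$

The poles cancel, leaving $2shE=-4{\rm Li}_2(\tau)-\ln^2t-2\ln s\ln t+scC_0$. Its real part at $t<0$ is Eq. (17), which completes the derivation.

The gluon result passes four checks:

- The right side of Eq. (17) vanishes at $h=0$, so $E$ is regular.
- The $s$-channel cuts cancel in the first two projections, as they must, since massless $gg\to f\bar f$ vanishes for these helicities.
- At high energy and fixed angle, $2V/N\to-\ln s$. This is the same logarithm as in $F_V/R_0$.
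- The limit $m_W,m_b\to0$ of Eq. (II.21) of Ref. [9], at fixed Yukawa coupling, reproduces our $s$-channel term with its normalization.

**Hadronic rates.** The $pp$ cross section is

$$
\sigma=\sum_{i,j}\int dx_1dx_2\,f_i(x_1)f_j(x_2)\,\hat\sigma_{ij}(x_1x_2s_{pp}),\tag{23}
$$

where $f_i$ are the parton densities and the integration starts at $\hat s=M^2$. The expansion (3) holds in the sense of distributions. It therefore applies to Eq. (23), although it fails pointwise for $|\hat s-4M^2|\lesssim M\Gamma$, where $F_R$ has an integrable singularity.

Table III gives some values of the closed formulas. The loop correction is nearly constant in annihilation. In gluon fusion it vanishes at threshold and depletes the central region.

TABLE III. Coefficient of Γ/M relative to the strong Born rate.

| $\beta$ | 0 | 1/3 | 0.6 | 0.8 |
|---|---|---|---|---|
| $q\bar q$, three-body | singular | −5.07 | −1.46 | 0.17 |
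| $q\bar q$, loop | −0.75 | −0.77 | −0.82 | −0.91 |
| $gg$, loop, $\vartheta=90^\circ$ | 0 | −0.13 | −0.29 | −0.47 |
| $gg$, loop, $\vartheta=0$ | 0 | 0.01 | 0.05 | 0.08 |

The annihilation term obeys a bound that is independent of the densities. With $m(s)=-sC_0'(s)$,

$$
s\frac d{ds}\frac{F_V}{R_0}=-1-\frac{2s(1+C_0)}{(s+2)^2}+\frac{2(s+1)}{s+2}\,m(s).\tag{24}
$$

The function $u/(e^u-1)$ is positive and convex. The integral representation of $C_0$ therefore shows that $C_0>0$ and that $m$ decreases. Differentiating $\Phi(\xi)$ gives $(s-4)m=(s-2)C_0-2\ln s$, from which $m(4)=(4\ln2-1)/3<0.591$ and $m(100/9)<0.44$.

For $4\le s\le100/9$, the last term of Eq. (24) is below $1.10$ and the first two sum to less than $-1.12$. For larger $s$, the last term is below one. Thus $F_V/R_0$ decreases from its threshold value $\frac43(1-4\ln2)$. For any nonnegative densities, to first order,

$$
\frac{\sigma^{q\bar q}_{\rm tree}-\sigma^{q\bar q}}{\sigma_0^{q\bar q}}\ \ge\ \frac{4(4\ln2-1)}{3\pi}\,\frac\Gamma M\simeq0.752\,\frac\Gamma M .\tag{25}
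$$

The constant is optimal, since it is approached by luminosities concentrated at threshold.

This term can reverse the sign of the width effect, because the three-body contributions above and below threshold tend to cancel. As an illustration, take a luminosity $d{\cal L}/d\hat s\propto\hat s^{-5}$. The equation $s(s-4)J'+(s-2)J=-3$ gives a recursion for the moments $I_n=\int_1^\infty Js^{-n}ds$:

$$
(4n-2)I_n=(n-1)I_{n-1}+\frac3{n-1},\qquad I_1=0 .
$$

Hence $I_5=5/72$, $I_6=31/720$ and $I_7=7/240$. It follows that $\int F_Rs^{-6}ds=1.60\times10^{-4}$, while $\int R_0s^{-6}ds=1/10010$. The tree-level correction is thus $+0.51\,\Gamma/M$, whereas the complete correction lies below $-0.24\,\Gamma/M$.

For the VSM with the angle $\theta=0.1$ of Ref. [1] and $M=2$ TeV, we have $\Gamma/M=2.6\%$, and Eq. (25) amounts to 2%. This exceeds the electroweak Born contribution, whose ratio to the strong $u\bar u$ rate is $\frac{17}{36}(\alpha_Y/\alpha_s)^2\approx0.8\%$. For $\Gamma/M=0.3$, within the range studied in Ref. [5], the missing first-order term exceeds 22%, although second-order terms may then matter.

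Finally, we state the limits of the calculation. The three-body part of gluon fusion has not been integrated analytically. It is contained in $\hat\sigma_{\rm tree}$, where the mass of $f$ must be kept to regulate $g\to f\bar f$. We have omitted gauge loops of order $\alpha$, mixed terms of order $\alpha_s\Gamma/M$, and terms that vanish with $v/M$, among them the $gg\to Z,H\to Q\bar Q$ amplitudes of Ref. [1]. Mirror fermions are not covered, because their masses arise from electroweak breaking.
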